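\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\length}{length}

\begin{document}

\title[Odd-degree parametrizations of cubic fourfolds]
{A short proof of Lai's theorem on odd-degree unirational parametrizations of cubic fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lai proved that a general cubic fourfold of discriminant $42$ has a unirational parametrization of degree $13$. His proof uses a computer-verified example and a study of Hilbert schemes of singular scrolls. We replace both by two short calculations in the cohomology of the projectivized tangent bundle of a K3 surface. The same argument shows that, for every $n\ge2$, a general cubic fourfold of discriminant $2(n^2+n+1)$ has a unirational parametrization of degree $n^2-n+1$.
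\end{abstract}

\maketitle

\section{Introduction}

We work over $\mathbb C$. Let $\cC_d$ be Hassett's divisor of smooth cubic fourfolds of discriminant $d$. A \emph{unirational parametrization} of a fourfold $X$ is a dominant rational map $\PP^4\dashrightarrow X$. We give a new proof of the main theorem of \cite{Lai}.

\begin{theorem}[Lai]\label{thm:lai}
A general $X\in\cC_{42}$ has a unirational parametrization of degree $13$.
\end{theorem}

\subsection*{Previous work}
For a point $s$ of a K3 surface $\Sigma$, let $R_s=\PP(T_s\Sigma)\subset\Sigma^{[2]}$ be the curve of length-two subschemes supported at $s$. The starting point is a theorem of Hassett \cite[Theorem 6.1.4 and its proof]{Has00}; see also \cite[\S7.2]{HT}.

\begin{itemize}
\item[(H)] \emph{Let $n\ge2$ and let $X\in\cC_{2(n^2+n+1)}$ be general. Then the variety of lines on $X$ is isomorphic to $\Sigma^{[2]}$ for a K3 surface $\Sigma$, in such a way that the curves $R_s$ have Pl\"ucker degree $2n+1$.}
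\end{itemize}

The lines in $R_s$ sweep out a rational scroll $S_s\subset X$. The \emph{secant map} $\Sym^2S_s\dashrightarrow X$ sends two points to the third point of $X$ on the line joining them. Hassett and Tschinkel \cite[\S7.2]{HT} showed that it has degree $n^2-n+1$, provided that $S_s$ is not a cone and has isolated singularities. The difficulty is to verify this proviso, about which (H) says nothing.

Lai did so for $n=4$. He constructs an explicit scroll, uses \textsc{Singular} to find its singularities, the cubics containing it and its first-order deformations, and then estimates the dimension of a Hilbert scheme of singular scrolls. Farkas and Verra treated $n=3$, also with a computer calculation \cite{FV14}, and built on Lai's results to show that $\cC_{42}$ is unirational \cite{FV22}. Surfaces found by Nuer give odd-degree parametrizations for $d=14,18,26,30,38$ \cite{Nuer,Has16}. Russo and Staglian\`o \cite{RS} later proved that every member of $\cC_{42}$ is rational. This is stronger than Theorem~\ref{thm:lai}, but it rests on their theory of trisecant flops and on computer-aided constructions.

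\subsection*{What is new}
We show that the proviso holds automatically, for numerical reasons.

\begin{theorem}\label{thm:main}
Let $X$ be any smooth cubic fourfold whose variety of lines is isomorphic to $\Sigma^{[2]}$ for a K3 surface $\Sigma$. Then the Pl\"ucker degree of the curves $R_s$ is an odd number $2n+1$, and for general $s\in\Sigma$:
\begin{enumerate}
\item[(a)] the scroll $S_s$ has isolated singularities;
\item[(b)] the secant map $\Sym^2S_s\dashrightarrow X$ is dominant of degree $n^2-n+1$.
\end{enumerate}
\end{theorem}

The variety $\Sym^2S_s$ is birational to $\Sym^2\mathbb A^2\cong\mathbb A^2\times(\mathbb A^2/\pm1)$, so it is rational. Hence (H) gives the following.

\begin{corollary}\label{cor:all}
For every $n\ge2$, a general $X\in\cC_{2(n^2+n+1)}$ has a unirational parametrization of the odd degree $n^2-n+1$.
\end{corollary}

Theorem~\ref{thm:lai} is the case $n=4$. To my knowledge the corollary is new for $n\ge5$; the obstacles to Lai's method in that range are discussed in \cite[\S3.3]{Lai}. It implies that cubic fourfolds with odd-degree parametrizations are Zariski dense in moduli, as anticipated in \cite{HT}.

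The idea is to study all the scrolls in one fixed $X$ at once. If they had double curves, the pairs of meeting rulings would form a self-correspondence of $\PP(T_\Sigma)$, and one intersection number rules this out. No example, computer calculation or deformation of scrolls is needed.

Section~\ref{sec:coh} collects standard facts, and Section~\ref{sec:sing} contains the new argument. After that one could finish as Lai does, by quoting \cite[Proposition 7.4]{HT}. For completeness we prove the degree formula in Section~\ref{sec:deg}. We use no result of \cite{Lai}. Two further statements of that paper, that the double points are ordinary when $n=4$ and that $\cC_{42}$ is uniruled, are not needed for Theorem~\ref{thm:lai} and are not reproved here.

\section{Cohomological set-up}\label{sec:coh}

Cohomology has rational coefficients unless stated otherwise, $\PP(\cdot)$ parametrizes one-dimensional subspaces, and obvious pull-backs are omitted. Let $X\subset\PP(V)=\PP^5$ be as in Theorem~\ref{thm:main}, with hyperplane class $h$.

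\subsection*{The variety of lines}
Let $F\subset\Gr(2,V)$ be the variety of lines on $X$, with tautological subbundle $U$. Put $g=c_1(U^\vee)$ and $c=c_2(U^\vee)$. The universal line $P=\PP(U)$ has projections $p\colon P\to F$ and $q\colon P\to X$. The ring $H^*(P)$ is free over $H^*(F)$ with basis $1,h$, and
\begin{equation}\label{eq:taut}
h^2=gh-c.
\end{equation}
On the Grassmannian, $[F]=c_4(\Sym^3U^\vee)=18g^2c+9c^2$, while $g^4c^2=2$ and $g^2c^3=1$. Thus $\int_Fg^2c=45$.

Let $(\ ,\ )$ be the Beauville--Bogomolov form on $H^2(F)$, and let $a=p_*q^*\colon H^4(X)\to H^2(F)$. Beauville and Donagi \cite{BD} proved that $a(h^2)=g$, that $(g,g)=6$, and that $a$ maps the primitive cohomology isomorphically onto $g^\perp$, with
\begin{equation}\label{eq:BD}
(a(\alpha),a(\alpha'))=-\alpha\cdot\alpha'\qquad\text{for primitive }\alpha,\alpha'.
\end{equation}
We also need two identities that go back to their paper. For primitive $\alpha$, write $q^*\alpha=a(\alpha)h+\gamma$ with $\gamma\in H^4(F)$. Multiplying by $h$ gives $0=(a(\alpha)g+\gamma)h-a(\alpha)c$. Hence
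\begin{equation}\label{eq:prim}
q^*\alpha=a(\alpha)(h-g)\quad\text{for primitive }\alpha,
\qquad\text{and}\qquad c\cdot g^\perp=0.
\end{equation}

\subsection*{The exceptional divisor}
Identify $F$ with $\Sigma^{[2]}$. The non-reduced subschemes form a divisor $E=\PP(T_\Sigma)$, and the fibres of $\pi\colon E\to\Sigma$ are the curves $R_s$. By \cite{Bea} there is an orthogonal decomposition
\[
H^2(F)=H^2(\Sigma)\oplus\QQ\delta,\qquad [E]=2\delta,\qquad(\delta,\delta)=-2,
\]
where $H^2(\Sigma)$ carries its intersection form. A class $\beta\in H^2(\Sigma)\subset H^2(F)$ restricts to $2\pi^*\beta$ on $E$. The class $\delta$ restricts to $-\xi$, where $\xi=c_1(\cO_E(1))$. Write
\[
g=2f-m\delta,\qquad f\in H^2(\Sigma),\qquad d=(f,f).
\]
Then $m=\int_{R_s}g$ is the Pl\"ucker degree of $R_s$, and $(g,g)=6$ gives $d=(m^2+3)/2$. In Lai's case $m=9$ and $d=42$.

Let $\phi=\pi^*f$, and let $r\in H^4(E)$ be the class of a fibre. Since $c_1(\Sigma)=0$ and $c_2(\Sigma)=24$, on $E$ we have
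\begin{equation}\label{eq:ring}
g=4\phi+m\xi,\qquad\xi^2=-24r,\qquad\phi^2=dr,\qquad\phi r=0,\qquad\textstyle\int_E\xi r=1.
\end{equation}

\begin{lemma}\label{lem:E}
In $H^4(E)$ we have
\[
g^2=8m\,\phi\xi-(16m^2-24)\,r,\qquad c=5m\,\phi\xi-10m^2\,r.
\]
\end{lemma}

\begin{proof}
The first formula follows from \eqref{eq:ring}. For the second, let $\beta\in H^2(F)$. As $c$ annihilates $g^\perp$,
\[
\int_Ec\,\beta=\int_Fc\cdot\beta\cdot2\delta
=45\cdot\frac{(\beta,g)}6\cdot\frac{(2\delta,g)}6=5m\,(\beta,g).
\]
On the other hand $\int_E(\phi\xi-2mr)\beta=(\beta,g)$, as one checks for $\beta\in H^2(\Sigma)$ and for $\beta=\delta$. Since $H^2(F)\to H^2(E)$ is onto, Poincar\'e duality gives the result.
\end{proof}

\subsection*{The scrolls}
For $s\in\Sigma$ let $Y=p^{-1}(R_s)$, a $\PP^1$-bundle over $R_s\cong\PP^1$. Let $\nu\colon Y\to X$ be the restriction of $q$. Its image is $S=S_s$. Put $\sigma=\nu_*[Y]\in H^4(X,\ZZ)$.

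\begin{lemma}\label{lem:class}
We have $\sigma\cdot h^2=m$ and $\sigma^2=(m^2+1)/2$. Moreover $m$ is odd and $m\ge3$.
\end{lemma}

\begin{proof}
For all $\alpha\in H^4(X)$ we have $\sigma\cdot\alpha=\int_{R_s}a(\alpha)=\frac12(\delta,a(\alpha))$. So $\sigma\cdot h^2=m$, and $\sigma=\frac m3h^2+\sigma_0$ with $\sigma_0$ primitive. By \eqref{eq:BD}, $a(\sigma_0)$ is the orthogonal projection of $-\frac12\delta$ to $g^\perp$, namely $-\frac12\delta+\frac m6g$. Therefore
\[
\sigma^2=\frac{m^2}3+\Bigl(\frac12+\frac{m^2}6\Bigr)=\frac{m^2+1}2.
\]
This is an integer, so the positive integer $m$ is odd. If $m=1$, then $\sigma$ would be the class of a plane and $\sigma^2=1$. But a plane in $X$ has self-intersection $3$.
\end{proof}

From now on $m=2n+1$. Note that $d>2$.

\section{The general scroll has isolated singularities}\label{sec:sing}

The map $\nu$ embeds each ruling. It can therefore fail to be an embedding in only two ways: two distinct rulings meet, or $d\nu$ drops rank. We treat these in turn. Put $P_E=p^{-1}(E)$.

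\begin{proposition}\label{prop:meet}
For general $s\in\Sigma$, only finitely many pairs of distinct lines in $R_s$ meet.
\end{proposition}

\begin{proof}
Let $A\subset H^*(P_E)$ be the subring generated by the classes pulled back from $X$ and from $\Sigma$. It contains $h$, $\phi$ and $r$. The key point is that
\begin{equation}\label{eq:key}
g^2\in A.
\end{equation}
Indeed, $3f-dg$ is orthogonal to $g$, so it equals $a(\alpha)$ for a primitive class $\alpha$. By \eqref{eq:taut} and \eqref{eq:prim},
\[
q^*(\alpha+dh^2)=3f(h-g)+d(g^2-c).
\]
By Lemma~\ref{lem:E}, the restriction of this class to $P_E$ is
\[
6\,\phi h+3m(d-2)\,\phi\xi-6m^2d\,r.
\]
Since $d\ne2$, we get $\phi\xi\in A$. Now \eqref{eq:key} follows from Lemma~\ref{lem:E}.

Consider the smooth fourfold $W=E\times_\Sigma E$, and use subscripts $1,2$ for pull-backs from its two factors. The diagonal $\Delta\subset W$ is the zero divisor of
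\[
\cO(-\xi_1)\otimes\cO(-\xi_2)\longrightarrow\textstyle\bigwedge^2T_\Sigma\cong\cO,
\]
so $[\Delta]=\xi_1+\xi_2$.

Suppose the proposition fails. Then the closed set of pairs of meeting lines in $W$ contains an irreducible threefold $T\ne\Delta$ that dominates $\Sigma$. Let $e_1,e_2\ge0$ be the degrees of the two projections $T\to E$. The general fibre of $T\to\Sigma$ is a curve in $R_s\times R_s$, so $e_1+e_2>0$.

Choose a resolution $\widetilde T\to T$ on which the rational map $(\ell_1,\ell_2)\mapsto\ell_1\cap\ell_2$ becomes a morphism $x\colon\widetilde T\to X$. The two morphisms $(\ell_1,x),(\ell_2,x)\colon\widetilde T\to P_E$ have the same composite to $X$ and the same composite to $\Sigma$. Their pull-backs thus agree on $A$, and \eqref{eq:key} gives $g_1^2=g_2^2$ on $\widetilde T$. Hence
\[
\int_Wg_1^2\cdot[\Delta]\cdot[T]
=\int_{\widetilde T}\bigl(g_1^2\xi_1+g_2^2\xi_2\bigr)
=(e_1+e_2)\int_Eg^2\xi
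=-(e_1+e_2)(16m^2-24)<0.
\]
But $g_1$ is nef, and the distinct prime divisors $\Delta$ and $T$ intersect in an effective cycle. So the left side is non-negative, a contradiction.
\end{proof}

\begin{proposition}\label{prop:imm}
For general $s\in\Sigma$, the differential of $\nu$ is injective outside a finite subset of $Y$.
\end{proposition}

\begin{proof}
The inclusion $T_{E/\Sigma}\subset T_{\Gr(2,V)}|_E=\Hom(U,V/U)|_E$ gives a nowhere zero map of bundles on $E$,
\[
\tau\colon U\otimes T_{E/\Sigma}\longrightarrow V/U.
\]
At a point $(\ell,x)\in Y$, the differential $d\nu$ is injective along the ruling. The induced map $T_\ell R_s\to T_x\PP^5/T_x\ell=\Hom(x,V/U_\ell)$ is given by $\tau_\ell$. So $d\nu$ drops rank exactly when $\tau_\ell$ kills the line $x\subset U_\ell$. This happens for one point $x\in\ell$ if $\tau_\ell$ has rank one, and for none if it has rank two. It therefore suffices to show that $\tau$ has rank two at some point of $E$.

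If not, $\tau$ has constant rank one, and $U|_E$ has a line subbundle. Then $g^2-4c$ is the square of a class in $H^2(E,\ZZ)$, namely the difference of the Chern roots of $U|_E$. Write this class as $\pi^*\psi+v\xi$ with $v\in\ZZ$. By Lemma~\ref{lem:E},
\[
(\pi^*\psi+v\xi)^2=-12m\,\phi\xi+24(m^2+1)\,r.
\]
Thus $v\psi=-6mf$ and $\psi^2=24(v^2+m^2+1)$. Eliminating $\psi$ gives $4v^2(v^2+m^2+1)=3m^2(m^2+3)$, that is,
\[
(2v^2+m^2+1)^2=4m^4+11m^2+1.
\]
As $m>1$, the right side lies strictly between the consecutive squares $(2m^2+2)^2$ and $(2m^2+3)^2$. This is a contradiction.
\end{proof}

By the two propositions, $\nu\colon Y\to S$ is an isomorphism away from finitely many points when $s$ is general. This proves Theorem~\ref{thm:main}(a).

\section{The degree of the secant map}\label{sec:deg}

The formula proved in this section is due to Hassett and Tschinkel \cite[Proposition 7.4]{HT}; see also \cite[Proposition 38]{Has16}. We compare the double points of $S$ with those of its projection from a point of $X$. Fix a general $s\in\Sigma$.

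Let $B$ be the blow-up of $Y\times Y$ along the diagonal. A point $b\in B$ is a length-two subscheme $Z_b\subset Y$ with an ordering $(y_1,y_2)$ of its support. Let $u\colon Y\to M$ be a morphism to a smooth projective fourfold. Its \emph{double point scheme} $D(u)\subset B$ is the locus where $u|_{Z_b}$ is constant. Near each of its points it is defined by the divided differences
\[
\bigl(z_j(u(y_1))-z_j(u(y_2))\bigr)/\varepsilon,
\]
where the $z_j$ are local coordinates on $M$ and $\varepsilon$ is a local equation of the exceptional divisor. If $D(u)$ is finite, the double point formula \cite[\S9.3]{Ful} states that
\begin{equation}\label{eq:dpf}
\length D(u)=(u_*[Y])^2-\int_Y\bigl(u^*c_2(M)+u^*c_1(M)K_Y+K_Y^2-c_2(Y)\bigr).
\end{equation}
On our ruled surface, $h^2=m$, $hK_Y=-m-2$, $K_Y^2=8$ and $c_2(Y)=4$.

The scheme $D(\nu)$ is finite by Propositions~\ref{prop:meet} and~\ref{prop:imm}, since $d\nu$ has rank at least one everywhere. For $b\notin D(\nu)$, the scheme $\nu(Z_b)$ spans a line $\lambda_b$. Write $H_y$ for the tangent hyperplane to $X$ at $y$. We first check that the lines $\lambda_b$ lying in $X$ do not affect the count.

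\begin{lemma}\label{lem:sec}
A general $\lambda_b$ is not contained in $X$. A general point of $X$ lies on no $\lambda_b$ that is contained in $X$.
\end{lemma}

\begin{proof}
If every $\lambda_b$ lay in $X$, then $X$ would contain the $\PP^3$ spanned by two disjoint rulings. This is impossible as $X$ is smooth. It follows also that $S\not\subset H_y$ for general $y\in S$. Otherwise a general secant line would be tangent to $X$ at two points, and so would lie in $X$.

For general $y\in X$, the lines of $X$ through $y$ form a smooth curve $C_y=q^{-1}(y)$. It is a complete intersection of type $(2,3)$ in $\PP^3$, so it is irreducible of genus $4$. The scrolls cover $X$, because \eqref{eq:taut} and Lemma~\ref{lem:E} give
\[
\int_{P_E}h^4=\int_E(g^3-2gc)=12m\ne0.
\]
As $s$ is general, $C_y$ is therefore a smooth curve of genus $4$ for general $y\in S$.

It suffices to show that the lines $\lambda_b\subset X$ form a family of dimension at most $2$. Suppose instead that an irreducible $\Gamma\subset B\setminus D(\nu)$ is mapped by $b\mapsto\lambda_b$ into $F$, with image of dimension at least $3$. Since $\dim\Gamma\ge3$, one of the two projections $\Gamma\to Y$ is dominant. Its fibre $\Gamma_y\subset\mathrm{Bl}_yY$ over a general point $y$ has infinite image in $C_y$.

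All lines of $C_y$ lie in $H_y$, so $\Gamma_y$ lies over the curve $\nu^{-1}(H_y)$. This curve has degree one on the rulings, so it consists of a section and some rulings. Thus $\Gamma_y$ is contained in a finite union of rational curves. It cannot have infinite image in a curve of genus $4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Let $B^\circ\subset B\setminus D(\nu)$ be the dense open set where $\lambda_b\not\subset X$. Let $\rho\colon B^\circ\to X$ send $b$ to the point of $\lambda_b\cap X$ residual to $\nu(Z_b)$. Choose a general $x\in X$. Then $x\notin S$, and $\rho^{-1}(x)$ is finite and reduced (possibly empty). Let $\nu_x\colon Y\to\PP^4$ be $\nu$ followed by projection from $x$. We claim that, as schemes,
\begin{equation}\label{eq:split}
D(\nu_x)=D(\nu)\sqcup\rho^{-1}(x).
\end{equation}

First let $b$ be one of the finitely many points of $D(\nu)$, and let $y=\nu(Z_b)$. Since $x$ is general, $x\notin H_y$, so the projection $X\dashrightarrow\PP^4$ is \'etale at $y$. Local coordinates on $\PP^4$ thus give local coordinates on $X$, and $D(\nu_x)=D(\nu)$ near $b$.

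Away from $D(\nu)$, the scheme $D(\nu_x)$ is defined by the condition $x\in\lambda_b$. To see this, take affine coordinates $z_1,\dots,z_5$ on $\PP^5$ with $x$ at infinity on the $z_5$-axis. The five divided differences give the direction of $\lambda_b$, and both conditions say that the first four vanish. By Lemma~\ref{lem:sec} this scheme lies in $B^\circ$. There we have $\lambda_b\cap X=\nu(Z_b)+\rho(b)$ as families of divisors on the lines $\lambda_b$. Since $x\in X\setminus S$, the scheme equals $\rho^{-1}(x)$. This proves \eqref{eq:split}.

In particular $D(\nu_x)$ is finite. We have $c(T_X)=1+3h+6h^2+\cdots$ and $c(T_{\PP^4})=1+5h+10h^2+\cdots$. So \eqref{eq:dpf} and Lemma~\ref{lem:class} give
\begin{align*}
\length D(\nu)&=\tfrac12(m^2+1)-(3m-2)=2n(n-2),\\
\length D(\nu_x)&=m^2-(5m-6)=(2n-1)(2n-2).
\end{align*}
By \eqref{eq:split}, $\rho^{-1}(x)$ consists of $2(n^2-n+1)$ points. Hence $\rho$ is dominant of that degree. Finally, $\rho$ is the composite of the degree-two map $B\to\Sym^2S$ with the secant map. The secant map therefore has degree $n^2-n+1$.
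\end{proof}

For a general $X\in\cC_{42}$, (H) gives $n=4$. The two lengths are then $16$ and $42$, and we obtain a unirational parametrization of degree $(42-16)/2=13$. This proves Theorem~\ref{thm:lai}.

\end{document}
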